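\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Moving average semimartingales in arbitrary filtrations:\\
Brownian motion from pure jump noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study moving averages of a pure jump L\'evy process which are semimartingales on the half-line in some filtration, not necessarily that of the noise. For kernels continuous on $[0,\infty)$, each of them is the sum of a multiple of the noise, a multiple of a Brownian motion, and a process of finite variation. The Brownian term does occur: a moving average of a compensated Poisson process, with a smooth kernel, can be equivalent to Brownian motion on every bounded interval. A symmetric noise admits such a kernel if and only if it lies in the domain of partial attraction of the normal law. For centered noise with all moments, the critical rate of decay of the kernel is $1/t$. For heavier tails or faster decay the semimartingale property is equivalent to the one in the filtration of the noise, and this gives analogues of Knight's theorem in which no filtration is prescribed.
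\end{abstract}

\section{Introduction}

A process $\X=(X_t)_{t\ge0}$ can serve as an It\^o integrator as soon as it is a semimartingale in one filtration, and then it is a semimartingale in its own filtration $\Fi^X$. This is also the filtration available to someone who starts observing $\X$ at time zero. The known criteria for moving averages
\begin{equation}\label{X}
X_t=\int_{-\infty}^t\big[f(t-s)-f(-s)\big]\,dL_s,\qquad t\ge0,
\end{equation}
of a non-Gaussian L\'evy process $L$ mostly concern the much larger filtration $\Fi^L$, which contains the entire past of the noise.

For Brownian $L$, Knight \cite[Theorem 6.5]{Knight} proved that $\X$ is an $\Fi^L$-semimartingale exactly when $f$ is absolutely continuous on $[0,\infty)$ with $\dot f\in L^2$. Smaller filtrations are accessible through Stricker's theorem on Gaussian semimartingales \cite{Stricker}, and they lead to different answers; see Jeulin and Yor \cite{JY}, Cheridito \cite{Cheridito} and Basse \cite{Basse}. Knight's theorem was carried over to L\'evy noise by Basse and Pedersen \cite{BP} and by Basse-O'Connor and Rosi\'nski \cite{BR}. By the latter paper, $\X$ is an $\Fi^L$-semimartingale if and only if $\X-f(0)L$ has finite variation. Such results apply to the natural filtration when it coincides with that of a driving random measure \cite{BR2}; see Sauri \cite{Sauri} for the related problem of recovering the noise. For fractional kernels, Bender, Lindner and Schicks \cite{BLS} treated all filtrations at once, using that the quadratic variation is zero.

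Let $L$ have no Gaussian part. We address two questions.
\begin{enumerate}
\item[Q1.] What form does $\X$ have if it is a semimartingale in some filtration?
\item[Q2.] For which noises and kernels must it then be a semimartingale in $\Fi^L$?
\end{enumerate}
One might expect the answer to Q2 to be ``always'' for a smooth kernel, since $\X$ is then a Poissonian sum of smooth functions. This is false. The law of such an $\X$ can be equivalent to Wiener measure on every bounded interval (Theorem~\ref{thm-ex}).

Our answer to Q1, for every kernel continuous on $[0,\infty)$ and without moment or invertibility assumptions, is the decomposition
\[
X_t=f(0)L_t+\sigma W_t+A_t ,
\]
where $W$ is a Brownian motion and $A$ has finite variation. A formula for the constant $\sigma$ shows that it comes from the remote past of the noise (Theorem~\ref{thm-main}). From it we obtain two sharp answers to Q2.
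\begin{itemize}
\item For symmetric $L$ with L\'evy measure $\rho$, the two semimartingale properties agree for all kernels if and only if
\begin{equation}\label{HT}
\liminf_{r\to\infty}\frac{r^2\rho(\{|x|>r\})}{\int_{|x|\le r}x^2\,\rho(dx)}>0
\end{equation}
(Theorem~\ref{thm-noise}). This is L\'evy's condition \cite{Levy}, written for $\rho$, which excludes $L$ from the domain of partial attraction of the normal law. It holds for stable noise.
\item For square integrable $L$ they agree when $f(t)=o(1/t)$ at infinity. For every centered $L$ with all moments and every $\gamma<1$, they differ for some smooth $f(t)=O(t^{-\gamma})$ (Theorem~\ref{thm-memory}).
\end{itemize}

The structure theorem is proved by adding jumps to the noise. That this changes the law of an infinitely divisible process in an absolutely continuous way is a known principle, developed in general by Rosi\'nski \cite{Ros}. We test the perturbed process with Fourier integrals and with the cosine statistic of Todorov and Tauchen \cite{TT}. The examples use random kernels. The underlying idea, that a typical random projection of a long random vector is nearly Gaussian, is found in Diaconis and Freedman \cite{DF} and, with added Gaussian noise, in Reeves \cite{Reeves}; it is also close to Wyner's soft covering argument \cite{Wyner}. Here the projection has to be a convolution.

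Section~\ref{s-prel} collects notation and tools. Section~\ref{s-main} contains the structure theorem and Section~\ref{s-ex} the construction. Criteria and examples are given in Section~\ref{s-crit}.

\section{Preliminaries}\label{s-prel}

Throughout, $L=(L_t)_{t\in\R}$ is a L\'evy process with $L_0=0$, no Gaussian part and L\'evy measure $\rho\neq0$. Its jump measure $N$ is Poisson with intensity $\nu(ds,dx)=ds\,\rho(dx)$. Put
\[
\bar\rho(r)=\rho(\{|x|>r\}),\qquad U(r)=\int_{|x|\le r}x^2\,\rho(dx),\qquad
\psi(z)=\int_\R(1-\cos zx)\,\rho(dx).
\]
Integrals $\int\varphi\,dL$ are those of Rajput and Rosi\'nski \cite{RR}. They satisfy
$|\E\exp(i\int\varphi\,dL)|=\exp(-\int\psi(\varphi(s))\,ds)$. They exist if $L$ is symmetric and $\int(|x\varphi(s)|^2\wedge1)\,d\nu<\infty$, and also if $L$ is centered and square integrable and $\varphi\in L^2$. We write $(\varphi*L)_t=\int\varphi(t-s)\,dL_s$.

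A \emph{kernel} is a function $f$ which vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and for which the integrals \eqref{X} exist. The symbol $\X$ always denotes the process \eqref{X}, except in Proposition~\ref{prop-stable}. Set
\[
g=f-f(0)\1_{[0,\infty)},\qquad g_s(t)=g(t-s)-g(-s),\qquad
Y_t=X_t-f(0)L_t=\int g_s(t)\,dL_s .
\]
The function $g$ is continuous on $\R$, and $\Y=(Y_t)_{t\ge0}$ has stationary increments. The filtrations $\Fi^X\subseteq\Fi^L$ are the usual augmentations of $\sigma(X_s:0\le s\le t)$ and $\sigma(L_s:s\le t)$, $t\ge0$. We call $\X$ a \emph{semimartingale}, without qualification, if it has a modification which is a semimartingale in some filtration.

We use the following known results.
\begin{enumerate}
\item[(F1)] A semimartingale remains one in every smaller filtration to which it is adapted, and under every absolutely continuous change of measure \cite[Ch.~II, Theorems 2 and 4]{Protter}.
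\item[(F2)] $\X$ is an $\Fi^L$-semimartingale if and only if $\Y$ has a c\`adl\`ag modification of finite variation \cite[Theorem 4.1]{BR}.
\item[(F3)] Let $M^n$ be continuous local martingales in one filtration, with $M^n_0=0$. Suppose that, in probability for each $t$, $[M^n]_t\to c_t$ for a continuous process $c$, and $[M^n,M']_t\to0$ for every bounded martingale $M'$. Then $\E e^{izM^n_t}\to\E e^{-z^2c_t/2}$ for all $z\in\R$ \cite[Theorem IX.7.3]{JS}.
\item[(F4)] Let $I$ be the compensated Poisson integral of a deterministic function with values in a separable Hilbert space and norm at most $b$, and let $\E\|I\|^2\le v$. Then, for $y>0$ and $p\ge1$,
\[
\P(\|I\|>y)\le2\exp\Big(-\frac{y^2}{2v+2by}\Big),\qquad
\E\|I\|^{2p}\le C_p\big(v^p+b^{2p-2}v\big).
\]
These are the Bernstein and Rosenthal inequalities for sums of independent vectors \cite{Pinelis}, passed to the Poisson limit.
\end{enumerate}

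\begin{lemma}\label{lem-add}
Suppose that $\Y$ is c\`adl\`ag, and let $E\subset\R^2$ be a Borel set with $0<\nu(E)<\infty$. Let $(S,\xi)$ have law $\nu|_E/\nu(E)$ and be independent of $L$.
\begin{enumerate}
\item[(a)] The law of $\Y+\xi g_S$ is absolutely continuous with respect to that of $\Y$.
\item[(b)] Let $V=\sum xg_s$, the sum being over the points $(s,x)$ of a Poisson process with intensity $\theta\nu|_E$, independent of $L$. Then, for every Borel set $B$ of paths,
\[
\P(\Y+V\in B)\le e^{\theta^2\nu(E)/2}\,\P(\Y\in B)^{1/2}.
\]
\item[(c)] If $\Phi$ is a Borel functional such that $\Phi(\Y+\xi g_S)=\Phi(\Y)$ a.s.\ for every bounded $E$ as above, then $\Phi(\Y)$ is a.s.\ constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By the L\'evy--It\^o decomposition, $\Y$ is the sum of $xg_s$ over the points of $N$ in $E$, plus a function of $N|_{E^c}$. Adding a point $(s,x)\in E$ to $N$ therefore adds $xg_s$ to $\Y$. Relative to the law of $N$, the enlarged point processes in (a) and (b) have densities $N(E)/\nu(E)$ and $(1+\theta)^{N(E)}e^{-\theta\nu(E)}$. The latter has second moment $e^{\theta^2\nu(E)}$. This proves (a) and (b). For (c), apply to $F(N)=\arctan\Phi(\Y)$ the Poincar\'e inequality
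$\operatorname{Var}F(N)\le\int\E|F(N+\delta_u)-F(N)|^2\,\nu(du)$; see \cite[Theorem 18.7]{LP}.
\end{proof}

\section{Moving average semimartingales}\label{s-main}

For a function $y$ and $0<h\le1$ put
\[
D_hy(t)=\frac{y(t+h)-y(t)}{\sqrt h},\qquad u_h=D_hg .
\]

\begin{theorem}\label{thm-main}
Suppose that $\X$ is a semimartingale. Then there is a constant $\sigma\ge0$ such that
\begin{equation}\label{dec}
X_t=f(0)L_t+\sigma W_t+A_t,\qquad t\ge0,
\end{equation}
where $A$ is a continuous $\Fi^X$-adapted process of finite variation and, if $\sigma>0$, $W$ is a standard $\Fi^X$-Brownian motion. The process $\X$ is an $\Fi^L$-semimartingale if and only if $\sigma=0$. Furthermore,
\begin{equation}\label{bounds}
\sup_{0<h\le1}\int_\R u_h(s)^2\,ds<\infty,\qquad
\lim_{h\to0}\int_\R\bar\rho\big(1/|u_h(s)|\big)\,ds=0 .
\end{equation}
Finally, let $h\to0$ along any sequence, and let $J_h$ be any union of $o(1/h)$ intervals of length one. Then
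\begin{equation}\label{sigma}
\sigma^2=2\lim_{h\to0}\int_{\R\setminus J_h}\psi\big(u_h(s)\big)\,ds .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{sigma}, Brownian fluctuations on the time scale $h$ cannot be supplied by a stretch of the noise of length $o(1/h)$. This is the origin of the critical rate $1/t$.
\end{remark}

\begin{remark}
The continuity of $f$ on $[0,\infty)$ rules out delays. For $f=\1_{[1,\infty)}$ and $L$ of infinite variation, $\X$ is a L\'evy process but not an $\Fi^L$-semimartingale. Replacing $f(-s)$ in \eqref{X} by another function $f_0(-s)$, as in \cite{BR}, only adds an $\mathcal F_0^L$-measurable initial value, and the theorem then applies to $\X-X_0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
There are seven steps.

\emph{Step 1: $\Y$ is a continuous $\Fi^X$-semimartingale.}
Each $g_s$ is continuous, so $\sup_{t\le T}|\Delta Y_t|$ equals a constant $c_T$ by Lemma~\ref{lem-add}(c). Stationarity of the increments gives $c_{2T}=c_T$, and right-continuity gives $c_T\to0$ as $T\to0$. Hence $\Y$ is continuous. By (F1), $\X$ is an $\Fi^X$-semimartingale, which settles the case $f(0)=0$. If $f(0)\ne0$, then $\Delta L=\Delta X/f(0)$ on $(0,\infty)$. As $L$ has no Gaussian part, $(L_t)_{t\ge0}$ is then $\Fi^X$-adapted. It is an $\Fi^X$-semimartingale by (F1), and so is $\Y$.

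\emph{Step 2: for every $R>0$,}
\begin{equation}\label{pm}
\sup_{\omega\in\R}\ \sup_{a<b\le R}\Big|\int_a^be^{i\omega t}\,dg(t)\Big|<\infty .
\end{equation}
Here the integral of a smooth function against a continuous one is defined by parts. Put $I_\omega(y)_t=\int_0^te^{i\omega v}\,dy(v)$. For a continuous semimartingale $y$, the variables $\sup_{t\le R+1}|I_\omega(y)_t|$, $\omega\in\R$, are tight, by localization and Doob's inequality.

Fix a compact set $F\subset\R\setminus\{0\}$ with $\rho(F)>0$ and take $E=[0,1]\times F$. By Lemma~\ref{lem-add}(a) and (F1), $\Y+\xi g_S$ is a semimartingale in its own filtration. Subtracting, we see that $\sup_{t\le R+1}|I_\omega(g_S)_t|$ is tight. For $0\le a<b\le R$,
\[
\Big|\int_a^be^{i\omega t}\,dg(t)\Big|=\big|I_\omega(g_S)_{b+S}-I_\omega(g_S)_{a+S}\big| .
\]
The left side is deterministic, so it is bounded. Since $g=0$ on $(-\infty,0]$, \eqref{pm} follows.

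\emph{Step 3: $[Y]_t=\sigma^2t$ for a constant $\sigma$.}
Fix $T>0$ and a bounded $E$, and put $V=\xi g_S$ and $\Y^+=\Y+V$. Both $\Y$ and $\Y^+$ are continuous semimartingales, each in its own filtration. Consider the dyadic partitions of $[0,T]$. Given $V$, the sum of the products of the increments of $V$ and $\Y$ is the integral against $\Y$ of a deterministic step function, and these functions tend to zero uniformly. So the sums tend to zero in probability. It follows that the sums of squared increments of $V$ converge in probability to
\[
q=[Y^+]_T-[Y]_T .
\]
In particular $q\ge0$, and $q$ is independent of $\Y$. We show that $q=0$.

By Wiener's lemma, $R^{-1}\int_0^R|\hat m(\omega)|\,d\omega\to0$ as $R\to\infty$ for every finite signed measure $m$ without atoms. Apply it to the measures defined by the brackets and by the finite variation parts of $\Y$ and $\Y^+$, restricted to $[0,t\wedge T]$ with $t$ rational. Enumerate these random measures as $m_1,m_2,\dots$. The function
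\[
\omega\mapsto\sum_j2^{-j}\,\E\big[(|\hat m_j(\omega)|+|\hat m_j(2\omega)|)\wedge1\big]
\]
has Ces\`aro mean zero, so it is at most $2^{-n}$ at some $\omega_n$. Then $\hat m_j(\omega_n)\to0$ and $\hat m_j(2\omega_n)\to0$ a.s.\ for every $j$. Thus, almost surely, $\cos(\omega_n\cdot)$ and $\cos(2\omega_n\cdot)$ tend to zero weakly in $L^2([0,T],d[Y])$.

Let $M$ be the local martingale part of $\Y$ and $M^n_t=\int_0^{t\wedge T}\cos(\omega_nv)\,dM_v$. Then $[M^n]_t\to[Y]_{t\wedge T}/2$. By the Kunita--Watanabe inequality, $d[M,M']$ has a density in $L^2([0,T],d[Y])$ for every bounded martingale $M'$, so $[M^n,M']_t\to0$. The contribution of the finite variation part to $I_{\omega_n}(\Y)_T$ tends to zero. Hence (F3) gives
\[
\E\exp\big(iz\operatorname{Re}I_{\omega_n}(\Y)_T\big)\to\E e^{-z^2[Y]_T/4}.
\]
The same argument applies to $\Y^+$, with limit $\E e^{-z^2[Y]_T/4}\,\E e^{-z^2q/4}$. Since $V$ and $\Y$ are independent, division yields
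\[
\E\exp\big(iz\operatorname{Re}I_{\omega_n}(V)_T\big)\to\E e^{-z^2q/4}.
\]
The limit law is a mixture of centered normal laws with variance $q/2$. It has bounded support, because the variables $I_{\omega_n}(V)_T$ are uniformly bounded by \eqref{pm}. Therefore $q=0$ a.s.

Choose a subsequence of partitions along which the sums of squared increments of $\Y$ converge a.s., and let $\Phi(y)$ be the lower limit of these sums for a path $y$. By absolute continuity, $\Phi(\Y^+)=[Y^+]_T=[Y]_T=\Phi(\Y)$ a.s. Lemma~\ref{lem-add}(c) shows that $[Y]_T$ is deterministic. It is increasing and, by stationarity of the increments, additive in $T$. So it equals $\sigma^2T$.

L\'evy's characterization of Brownian motion now gives \eqref{dec}. The process $\Y$ has finite variation exactly when $\sigma=0$, so the assertion about $\Fi^L$ follows from (F2).

\emph{Step 4: the law of a small increment.}
Let $|A|$ be the total variation of $A$ on $[0,3]$. Then
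\begin{equation}\label{A}
\int_0^2|D_hA(t)|\,dt\le\sqrt h\,|A|,\qquad \int_0^2|D_hA(t)|^2\,dt\le|A|^2 .
\end{equation}
The first bound and stationarity give, for $z\in\R$,
\[
\E e^{izY_h/\sqrt h}=\E\int_0^1e^{izD_hY(t)}\,dt\to e^{-z^2\sigma^2/2}.
\]
Thus the infinitely divisible variables $Y_h/\sqrt h=\int u_h(-s)\,dL_s$ have a Gaussian limit. Their L\'evy measures therefore give vanishing mass to $\{|x|>1\}$; see \cite[Theorem 8.7]{Sato}. This is the second part of \eqref{bounds}. Taking moduli at $z=1$, we also get
\begin{equation}\label{total}
\int_\R\psi(u_h(s))\,ds\to\sigma^2/2 .
\end{equation}

\emph{Step 5: the first part of \eqref{bounds}.}
Put $\|y\|_h^2=\int_0^2|D_hy(t)|^2\,dt$. By \eqref{dec} and \eqref{A}, $\|\Y\|_h$ is tight in $h$. Let $(N',\Y')$ be an independent copy of $(N,\Y)$, and for $\nu(E)<\infty$ let $V_E=\int_Exg_s\,d(N-N')$. The process $\Y-\Y'-V_E$ is symmetric and independent of $V_E$. Hence
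\[
\P(\|V_E\|_h>a)\le2\,\P(\|\Y-\Y'\|_h>a),\qquad a>0,
\]
and $\|V_E\|_h$ is tight in $(h,E)$.

Take $E=[-j,1-j]\times F$, with $j$ an integer and $F$ as in Step 2. With a positive probability not depending on $j$, the process $V_E$ consists of a single term $\pm xg_s$. For such $s$ we have $\|g_s\|_h^2=\int_{-s}^{2-s}u_h^2\ge\int_j^{j+1}u_h^2$. So the last integral is bounded in $(h,j)$. Consequently there is $c_0$ with $\|xg_s\|_h^2\le c_0$ for all $h$, all $s$ and all $x\in F$.

Now take $E=[-n,n]\times F$ and let $m=\E\|V_E\|_h^2=2\int_E\|xg_s\|_h^2\,d\nu$. Given $N+N'$, the signs of the terms of $V_E$ are independent and symmetric. This gives $\E\|V_E\|_h^4\le3(m^2+c_0m)$. By the Paley--Zygmund inequality and tightness, $m$ is bounded in $(h,n)$. As $n\to\infty$, $m$ increases to $4\int_Fx^2\rho(dx)\int_\R u_h^2$, which proves the claim.

\emph{Step 6: adding many jumps.}
Put
\[
\Psi_h(y)=\int_0^1\big(1-\cos D_hy(t)\big)\,dt ,
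\]
and let $\mathcal V$ be the class of all processes $V$ in Lemma~\ref{lem-add}(b) with $\theta^2\nu(E)\le1$. We claim that
\begin{equation}\label{tight}
\big\{h^{-1/2}\Psi_h(V):\ 0<h\le1,\ V\in\mathcal V\big\}\quad\text{is tight.}
\end{equation}
Given $V$, the variable $\cos(\sigma D_hW(t)+D_hV(t))$ has mean $e^{-\sigma^2/2}\cos D_hV(t)$, and its values at times more than $h$ apart are independent. Its integral over $[0,1]$ thus has conditional variance at most $2h$. Together with \eqref{A}, this shows that
\[
h^{-1/2}\Big(1-\Psi_h(\Y+V)-e^{-\sigma^2/2}\big(1-\Psi_h(V)\big)\Big)
\]
is tight in $(h,V)$. The case $V=0$ says that $h^{-1/2}(1-\Psi_h(\Y)-e^{-\sigma^2/2})$ is tight. By Lemma~\ref{lem-add}(b), this remains true with $\Y+V$ in place of $\Y$, uniformly over $\mathcal V$. Subtraction gives \eqref{tight}.

\emph{Step 7: proof of \eqref{sigma}.}
Let $e_h(s,x)=\Psi_h(xg_s)\in[0,2]$. We first show that, for Borel sets $E_h$,
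\begin{equation}\label{deloc}
h\,\nu(E_h)\to0\quad\Longrightarrow\quad\int_{E_h}e_h\,d\nu\to0 .
\end{equation}
Fix $\eta\in(0,1)$. If $\nu(e_h>c\sqrt h)\ge\eta$, choose a subset $E$ of this set with $\nu(E)=\eta$ and take $\theta=1$. With probability $\eta e^{-\eta}$ the resulting $V$ has exactly one term, and then $\Psi_h(V)>c\sqrt h$. By \eqref{tight} this is impossible for large $c$. Fix such a $c$. For every $h$, the set $\{e_h>c\sqrt h\}$ contributes at most $2\eta$ to the integral in \eqref{deloc}.

It remains to show that $m_h=\int_{E_h'}e_h\,d\nu\to0$, where $E'_h=E_h\cap\{e_h\le c\sqrt h\}$. Suppose that $m_h$ is bounded away from zero along a subsequence. Fix $a\ge c$ and put $\theta=a\sqrt h/m_h$. Then $\theta\to0$ and $\theta^2\nu(E_h')\to0$. Let $V,V'$ be independent processes built from the intensity $\theta\nu|_{E'_h}$. They belong to $\mathcal V$ for small $h$. Put $\Psi=\Psi_h(V-V')$, and note that
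\begin{equation}\label{subadd}
\Psi\le2\Psi_h(V)+2\Psi_h(V').
\end{equation}
The function $w(t)=\int_{E'_h}(1-\cos xu_h(t-s))\,d\nu$ is uniformly bounded for small $h$ by \eqref{total}, and $\int_0^1w=m_h$. Hence, for small $h$,
\[
\E\Psi=\int_0^1\big(1-e^{-2\theta w(t)}\big)\,dt\ge\theta m_h=a\sqrt h .
\]
For independent symmetric signs $\epsilon_i$ and real numbers $y_i$,
\[
\Big\|1-\cos\sum_i\epsilon_iy_i\Big\|_{L^2}\le5\sum_i(1-\cos y_i).
\]
To see this, reduce the $y_i$ to $[-\pi,\pi]$. The left side is then at most $\frac{\sqrt3}2\sum y_i^2$, and $y_i^2\le\frac{\pi^2}2(1-\cos y_i)$. Now condition on the union $\{(s_i,x_i)\}$ of the two point processes and use Minkowski's inequality in $t$. We obtain
\[
\E\Psi^2\le25\,\E\Big(\sum_ie_h(s_i,x_i)\Big)^2\le25\,(4a^2h+2ach)\le150\,a^2h .
\]
By the Paley--Zygmund inequality, $\P(\Psi\ge a\sqrt h/2)\ge1/600$ for small $h$ in the subsequence. Since $a$ is arbitrary, this contradicts \eqref{tight} and \eqref{subadd}. This proves \eqref{deloc}.

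Given $J_h$ and $\varepsilon>0$, take $E_h=([0,1]-J_h)\times\{|x|>\varepsilon\}$. Then $h\nu(E_h)\to0$ and
\[
\int_{J_h}\psi(u_h(s))\,ds\le\int_{E_h}e_h\,d\nu+\tfrac12U(\varepsilon)\int_\R u_h^2 .
\]
Let $h\to0$ and then $\varepsilon\to0$. By \eqref{deloc} and Step 5 the left side tends to zero, and \eqref{sigma} follows from \eqref{total}.
\end{proof}

\section{Some moving averages equivalent to Brownian motion}\label{s-ex}

We now show that the Brownian term in \eqref{dec} occurs. Note that \eqref{HT} fails for every square integrable $L$.

\begin{theorem}\label{thm-ex}
Suppose that $L$ is symmetric and \eqref{HT} fails, or that $L$ is centered and square integrable. Then there is a kernel $f\in C^\infty(\R)$ such that $\X$ has a continuous modification whose law on $C[0,T]$ is equivalent to Wiener measure for every $T>0$.

If $L$ is centered and has moments of all orders, then for any given $\gamma<1$ the kernel can be chosen with $f(t)=O(t^{-\gamma})$ as $t\to\infty$.
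\end{theorem}

Let $G^\lambda$ be the stationary Gaussian solution of $dG=-\lambda G\,dt+dW$. It is the sum of a faster process $G^\mu$ and an independent differentiable process. We shall replace the latter by a moving average of a remote stretch of $L$, and then repeat the operation on $G^\mu$. At each stage the remaining Gaussian process masks the error, and in the limit it disappears.

We begin with a Gaussian computation. Let $H=L^2(I)$ for a bounded interval $I$. For $y\in H$, let $P_y$ be the law of a Brownian motion on $I$ with drift $y(t)\,dt$. Let $Q$ be the mixture of the $P_y$ over a centered Gaussian $y\in H$ with covariance operator $K$, and put
\[
\kappa(y,y')=\int\frac{dP_y}{dQ}\,\frac{dP_{y'}}{dQ}\,dQ .
\]
For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm.

\begin{lemma}\label{lem-gauss}
Let $(S_1,S_2)$ be centered Gaussian in $H\times H$, with covariances $K_1,K_2$ and cross-covariance $\Gamma$. If $\|K\|,\|K_1\|,\|K_2\|\le1/4$, then
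\[
\log\E\kappa(S_1,S_2)\le\tr\big((1+K)^{-1}\Gamma\big)+\|\Gamma\|_2^2
+\tfrac12\|K_1-K\|_2^2+\tfrac12\|K_2-K\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $z=(y+y',y-y')/\sqrt2$, $\Sigma_0=\diag(K,K)$ and $D=\diag(-(1+2K)^{-1},1)$. In an eigenbasis of $K$, a coordinate with eigenvalue $k$ contributes to $\kappa$ the Gaussian integral
\[
\frac{1+k}{\sqrt{1+2k}}\exp\Big(\frac{z_1^2}{2(1+2k)}-\frac{z_2^2}2\Big).
\]
Hence $\kappa(y,y')=\det(1+\Sigma_0D)^{1/2}e^{-\langle z,Dz\rangle/2}$. Let $\Sigma$ be the covariance of $z$ when $(y,y')=(S_1,S_2)$. As $\|\Sigma\|\le1/2$ and $\|D\|\le1$,
\[
\E\kappa(S_1,S_2)=\det(1+\Sigma_0D)^{1/2}\det(1+\Sigma D)^{-1/2}=\det(1+R)^{-1/2},
\]
where
\[
R=(\Sigma-\Sigma_0)D(1+\Sigma_0D)^{-1}=(\Sigma-\Sigma_0)\diag\big(-(1+K)^{-1},(1+K)^{-1}\big).
\]
Both $\Sigma$ and $\Sigma_0$ are positive, so $\|R\|\le1/2$. The logarithmic series gives $\log\det(1+R)\ge\tr R-\|R\|_2^2$. Finally, $\tr R=-2\tr((1+K)^{-1}\Gamma)$ and
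\[
\|R\|_2^2\le\|\Sigma-\Sigma_0\|_2^2=\|K_1-K\|_2^2+\|K_2-K\|_2^2+2\|\Gamma\|_2^2. \qedhere
\]
\end{proof}

The next lemma performs one replacement. We write $d$ for the total variation distance, and $d_T$ for that distance between the laws of two processes on $[0,T]$.

\begin{lemma}\label{lem-block}
Let $\beta\in(0,1)$, let $\lambda,T,r,\ell\ge1$, and put $\mu=\lambda\sqrt{9/8}$. Let $Z$ be a centered L\'evy process without Gaussian part, independent of $G^\mu$, with $\E Z_1^2=1$ and jumps bounded by $r$. There is a smooth function $\varphi$, supported in an interval of length $\ell+4$, such that
\begin{gather}
\int\varphi^2\le C/\lambda,\qquad\sup|\varphi|\le C(\lambda\ell)^{-\beta/2},\label{size}\\
d_T\big(G^\mu+\varphi*Z,\,G^\lambda\big)\le C\big(T^2\lambda(r^2/\ell)^\beta\big)^{1/8}+CT\lambda e^{-\lambda}.\label{tv}
\end{gather}
Here and in the proof, $C$ denotes constants depending only on $\beta$.
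\end{lemma}

\begin{proof}
Put $I=[-1,T]$, $\tau=T+1$ and $\varepsilon=r^2/\ell$, and define $\eta$ by
\[
\eta^4=\tau^2\lambda\varepsilon^\beta .
\]
If $\eta>1/8$ we may take $\varphi=0$. So assume $\eta\le1/8$, which implies $\varepsilon\le1$ and $\tau\le\ell$. Fix an integer $p$ with $1-1/p\ge\beta$.

\emph{Step 1: a random kernel.}
Let $a(t)=8^{-1/2}\lambda e^{-\lambda t}\1_{\{t\ge0\}}$, so that $(\int a)^2=1/8$ and $\int a^2=\lambda/16$. The process $O=a*Z$ has covariance function $c(t)=\frac{\lambda}{16}e^{-\lambda|t|}$, and
\begin{equation}\label{spec}
\E\Big(\int w(t)O_t\,dt\Big)^2\le\frac18\int w^2
\end{equation}
for compactly supported $w\in L^2$. Let $K$ be the covariance operator of $O$ on $H=L^2(I)$, so that $\|K\|\le1/8$. Let $Q$ be the corresponding measure defined above.

With an independent Brownian motion $B$, define
\[
k(t)=\ell^{-1/2}\int_0^\ell a(t-u)\,dB_u,\qquad
S_t=(k*Z)_t=\ell^{-1/2}\int_0^\ell O_{t-u}\,dB_u .
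\]
The last equality is Fubini's theorem for square integrable integrands. Let $Q_k$ be the average of $P_S$ over $Z$, with $B$ fixed. In Steps 2 and 3 we prove that
\begin{equation}\label{cover}
\E\,d(Q_k,Q)\le C\sqrt\eta .
\end{equation}

\emph{Step 2: a good event for $Z$.}
Given $Z$, the vector $S\in H$ is centered Gaussian with covariance $K_Z=\mathcal A\mathcal A^*$, where $\mathcal A:L^2[0,\ell]\to H$ has kernel $\ell^{-1/2}O_{t-u}$. Put $M=\sup_{0\le u\le\ell}\int_IO_{t-u}^2\,dt$ and
\[
\mathcal G=\big\{\|K_Z-K\|_2\le\eta,\quad\tr K_Z\le\tau\lambda/\eta,\quad M\le\tau\lambda\ell\varepsilon^\beta/\eta\big\}.
\]
We claim that $\P(\mathcal G^c)\le C\eta$.

The kernel $\ell^{-1}\int_0^\ell O_{t-u}O_{t'-u}\,du$ of $K_Z$ has mean $c(t-t')$. The covariance of its integrands at $u$ and $v$ is
\begin{multline*}
c(u-v)^2+c(u-v+t-t')\,c(u-v-t+t')\\
+m_4\int a(t-u-s)a(t'-u-s)a(t-v-s)a(t'-v-s)\,ds,
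\end{multline*}
where $m_4\le r^2$ is the fourth cumulant of $Z_1$. Integrating over $v\in\R$ bounds the variance of the kernel by $\ell^{-1}(2\int c^2+r^2c(t-t')^2)$. Since $\int c^2\le\lambda$,
\[
\E\|K_Z-K\|_2^2\le3\tau^2\lambda\varepsilon\le3\eta^4 .
\]
Next, $\E\tr K_Z=\tau\lambda/16$. Lastly, (F4) in $L^2[j,j+1]$ gives $\E(\int_j^{j+1}O^2)^p\le C\lambda^pr^{2p-2}$. The variable $M$ is at most $2\tau$ times the largest of at most $3\ell$ such integrals. So
\[
\E M\le C\tau\lambda(\ell r^{2p-2})^{1/p}\le C\tau\lambda\ell\varepsilon^\beta .
\]
Markov's inequality now proves the claim.

\emph{Step 3: the second moment.}
Let $Z'$ be an independent copy of $Z$. Primes denote objects built from $Z'$ and the same $B$. Given $(Z,Z')$, the pair $(S,S')$ is Gaussian, and its cross-covariance $\Gamma=\mathcal A\mathcal A'^*$ has kernel
\[
\Gamma(t,t')=\ell^{-1}\int_0^\ell O_{t-u}O'_{t'-u}\,du .
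\]
Put $\Theta=\tr((1+K)^{-1}\Gamma)$. On $\mathcal G\cap\mathcal G'$, Lemma~\ref{lem-gauss} yields
\begin{equation}\label{cond}
\E[\kappa(S,S')\mid Z,Z']\le\exp\big(\eta^2+\Theta+\|\Gamma\|_2^2\big).
\end{equation}
On the same event, $\|\Gamma\|_2\le\|\mathcal A\|\,\|\mathcal A'\|_2\le y_0$, where $y_0=(\tau\lambda/\eta)^{1/2}$.

Fix a realization of $Z$ in $\mathcal G$. Then $\Gamma$ and $\Theta$ are compensated Poisson integrals with respect to the jumps of $Z'$. We estimate their variances and their integrands. We have
\[
\Theta=\ell^{-1/2}\int_I\int_0^\ell w(t,u)O'_{t-u}\,du\,dt,
\]
where $w$ is the kernel of $(1+K)^{-1}\mathcal A$. It satisfies $\iint w^2\le\tr K_Z$ and $\|w(\cdot,u)\|_H\le(M/\ell)^{1/2}$. Apply \eqref{spec} in the variable $u$ and, for $\Theta$, the Cauchy--Schwarz inequality in $t$. Both $\E[\Theta^2\mid Z]$ and $\E[\|\Gamma\|_2^2\mid Z]$ are then at most
\[
\tau\ell^{-1}\tr K_Z\le\tau^2\lambda/(\eta\ell)\le\eta^3 .
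\]

The integrands are obtained by replacing $O'$ with $xa(\cdot-s)$, where $|x|\le r$. We have $r\sqrt M/\ell\le\varepsilon^\beta y_0$ and $\int_\R\|a(\cdot-v)\|_H\,dv\le(\tau+1)\sqrt\lambda/4\le\tau\sqrt\lambda$. Hence the integrand of $\Theta$ is bounded by
\[
\tau\sqrt\lambda\;r\sqrt M/\ell\le\tau\sqrt\lambda\,\varepsilon^\beta y_0\le\eta^3 .
\]
For fixed $t'$, the integrand of $\Gamma(\cdot,t')$ has $H$-norm at most $r\sqrt M/\ell$, because $\int a\le1$. So the integrand of $\Gamma$ has Hilbert--Schmidt norm at most $b=\sqrt\tau\,\varepsilon^\beta y_0$, and $by_0\le\eta^3$.

The exponential formula for Poisson integrals gives $\E[e^{2\Theta}\mid Z]\le e^{4\eta^3}$. By (F4),
\[
\P(\|\Gamma\|_2>y\mid Z)\le2e^{-y^2/(4\eta^3)},\qquad0<y\le y_0 .
\]
Integrating this bound, we get $\E[e^{2\|\Gamma\|_2^2}\1_{\mathcal G'}\mid Z]\le1+C\eta^3$. By \eqref{cond} and the Cauchy--Schwarz inequality,
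\[
\E[\kappa(S,S')\1_{\mathcal G\cap\mathcal G'}]\le1+C\eta^2 .
\]
The left side is $\E\int\pi^2\,dQ$, where $\pi$ is the average of $\1_{\mathcal G}\,dP_S/dQ$ over $Z$. Since $\int\pi\,dQ=\P(\mathcal G)\ge1-C\eta$, we obtain $\E\int(\pi-1)^2\,dQ\le C\eta$. The measure $Q_k-\pi Q$ is positive with mass $\P(\mathcal G^c)$, so \eqref{cover} follows.

\emph{Step 4: choice of $\varphi$.}
Let $\varphi_0(t)=\int_{-\infty}^te^{-\mu(t-v)}k(v)\,dv$, so that $\dot\varphi_0+\mu\varphi_0=k$. Then
\[
\varphi_0(t)=\ell^{-1/2}\int_0^\ell a_1(\lambda(t-u))\,dB_u ,
\]
where $a_1(t)$ is a fixed multiple of $(e^{-t}-e^{-t\sqrt{9/8}})\1_{\{t\ge0\}}$. Thus $\varphi_0(t)$ and $\dot\varphi_0(t)/\lambda$ vanish for $t<0$, and are centered Gaussian with variance at most $C(\lambda\ell)^{-1}e^{-2\lambda(t-\ell)_+}$. It follows that
\begin{gather*}
\E\int\varphi_0^2\le C/\lambda,\qquad\E\int_{\ell+1}^\infty(\varphi_0^2+\dot\varphi_0^2)\le Ce^{-2\lambda},\\
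\E\sup|\varphi_0|^{2p}\le2p\,\E\int|\varphi_0|^{2p-1}|\dot\varphi_0|\le C(\lambda\ell)^{1-p}.
\end{gather*}
By Markov's inequality, some realization of $B$ satisfies these three bounds and \eqref{cover} without the expectations, up to a factor $5$. Fix it.

Cut $\varphi_0$ off smoothly between $\ell+1$ and $\ell+2$, and mollify. This gives a smooth $\varphi$ supported in $[-1,\ell+3]$ which satisfies \eqref{size} and for which $\tilde k=\dot\varphi+\mu\varphi$ obeys $\|\tilde k-k\|_{L^2}\le C\lambda e^{-\lambda}$. Since $d(P_y,P_{y'})\le\|y-y'\|_H$,
\begin{equation}\label{cover2}
d(Q_{\tilde k},Q)\le C\sqrt\eta+C\sqrt\tau\,\lambda e^{-\lambda}.
\end{equation}

\emph{Step 5: proof of \eqref{tv}.}
Let $W$ drive $G^\mu$, and put $V=\varphi*Z$ and $S=\tilde k*Z$. For $t\in[0,T]$,
\begin{equation}\label{ou}
G^\mu_t+V_t=e^{-\mu(t+1)}\big(G^\mu_{-1}+V_{-1}\big)+\int_{-1}^te^{-\mu(t-v)}\,(dW_v+S_v\,dv).
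\end{equation}
Let $S^0=a*W^0$ for an independent Brownian motion $W^0$, and let $V^0_t=\int_{-\infty}^te^{-\mu(t-v)}S^0_v\,dv$. Then \eqref{ou} also holds for $(V^0,S^0)$. The process $G^\mu+V^0$ has the law of $G^\lambda$, by the identity of spectral densities
\[
\frac1{\mu^2+\omega^2}\Big(1+\frac{\lambda^2/8}{\lambda^2+\omega^2}\Big)=\frac1{\lambda^2+\omega^2}.
\]
Given $Z$, deleting $V_{-1}$ from \eqref{ou} amounts to shifting $G^\mu_0$, which has variance $1/(2\mu)$, by $e^{-\mu}V_{-1}$. This changes the law on $[0,T]$ by at most $\sqrt{2\mu}\,e^{-\mu}\E|V_{-1}|\le Ce^{-\lambda}$. The same holds for $V^0_{-1}$. After the deletions, the two processes are the same function of $G^\mu_{-1}$ and of an independent path, whose law is $Q_{\tilde k}$ in one case and $Q$ in the other. Now \eqref{cover2} gives \eqref{tv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
\emph{Step 1: parameters.}
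Let $\lambda_n=(9/8)^{n/2}$, and fix $r_0$ such that $0<U(r)\le r^2$ for $r\ge r_0$. We choose $\beta$, $r_n\ge r_0$ and $\ell_n\ge1$ so that the numbers
\[
\delta_n=\Big[n^2\lambda_n\Big(\frac{r_n^2}{U(r_n)\ell_n}\Big)^\beta\Big]^{1/8}+n\lambda_ne^{-\lambda_n}+(\ell_n+n+4)\bar\rho(r_n)
\]
are summable. Since \eqref{HT} fails, we can pick $r_n$ with $r_n^2\bar\rho(r_n)/U(r_n)\le\lambda_n^{-5}$. Then $\beta=1/2$ and $\ell_n=\lambda_n^4r_n^2/U(r_n)$ will do. If $L$ has all moments, we fix $\zeta>0$ and use instead
\begin{equation}\label{par}
r_n=r_0\lambda_n^\zeta,\qquad\ell_n=\lambda_n^{1+4\zeta},\qquad\beta=\frac{1+\zeta}{1+2\zeta}.
\end{equation}
The square bracket in $\delta_n$ is then $O(n^2\lambda_n^{-\zeta})$, and $\bar\rho$ decays faster than every power. So $\sum\delta_n<\infty$ again.

\emph{Step 2: the kernel.}
Lay out intervals $I_1,I_1',I_2,I_2',\dots$ in this order on $(0,\infty)$. Let $I_n$ have length $\ell_n+4$ and a gap of length $n+1$ on each side, and write $I'_n=[t_n-1,t_n+n+1]$.

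Remove from $L$ the jumps larger than $r_n$ in modulus, center, and divide by $U(r_n)^{1/2}$. Apply Lemma~\ref{lem-block} to the resulting process $Z^n$, with $\lambda=\lambda_n$, $T=n$, $r=r_nU(r_n)^{-1/2}$ and $\ell=\ell_n$. Translate the function $\varphi_n$ so obtained into $I_n$, and put $f_n=U(r_n)^{-1/2}\varphi_n$. Outside an event of probability at most $(\ell_n+n+4)\bar\rho(r_n)$, the processes $f_n*L$ and $\varphi_n*Z^n$ differ by a constant on $[0,n]$. Write $y^\circ=y-y(0)$, and take the Gaussian processes independent of $L$. Then
\begin{equation}\label{step}
d_n\big((G^{\lambda_{n+1}}+f_n*L)^\circ,\,(G^{\lambda_n})^\circ\big)\le C\delta_n .
\end{equation}

The intervals $I_n'$ carry small pieces which will give equivalence in Step 4. Fix $x_0\ne0$ in the support of $\rho$. Let $(\chi_n)$ list the polynomials with rational coefficients, each infinitely often. Choose a smooth function supported in $I_n'$ which equals $\chi_n(\cdot-t_n)$ on $[t_n,t_n+n]$, and divide it by $m_nx_0$ to obtain $p_n$. Take the positive integer $m_n$ so large that $\sup|p_n|\le1/\ell_n$ and
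\[
\int p_n^2+\int\big(|xp_n(s)|^2\wedge1\big)\,d\nu+\P\big(\|p_n*L\|_{C^1[0,n]}>2^{-n}\big)\le2^{-n}.
\]
Set $f=\sum_n(f_n+p_n)$. This function is smooth. By \eqref{size}, $f\in L^2$ and
\[
\int(|xf_n(s)|^2\wedge1)\,d\nu\le C/\lambda_n+(\ell_n+4)\bar\rho(r_n),
\]
which is summable. Hence $f*L$ exists and $\X=(f*L)^\circ$. Under \eqref{par}, the intervals $I_n$ and $I_n'$ lie in $[0,C\ell_n]$, and
\[
\sup|f_n|\le C(\lambda_n\ell_n)^{-\beta/2}=C\ell_n^{-(1+\zeta)/(1+4\zeta)}.
\]
So $f(t)=O(t^{-\gamma})$ if $\zeta$ is small enough.

\emph{Step 3: absolute continuity.}
Fix $T$ and an integer $n_0\ge T$, and let $\mathbb W$ be Wiener measure on $C[0,T]$. On $[0,T]$, the processes $f_n*L$, $n\ge n_0$, and the process
\[
V=\sum_{n<n_0}f_n*L+\sum_np_n*L
\]
use disjoint parts of the noise. They are therefore independent. All of them have $C^1$ paths. For $m\ge n_0$, let $Q^{(m)}$ be the law on $C[0,T]$ of
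\[
\Big(G^{\lambda_m}+\sum_{n_0\le n<m}f_n*L\Big)^\circ .
\]
By the theorems of Girsanov and Cameron--Martin, $Q^{(m)}\ll\mathbb W$. By \eqref{step} and independence, $d(Q^{(m)},Q^{(m+1)})\le C\delta_m$. So $Q^{(m)}$ converges in total variation to a measure which is absolutely continuous with respect to $\mathbb W$. Since $G^{\lambda_m}_t$ has variance $1/(2\lambda_m)\to0$, the limit has the finite dimensional distributions of $\sum_{n\ge n_0}(f_n*L)^\circ$. Adding the independent $C^1$ process $V^\circ$ preserves absolute continuity. Thus $\X$ has a continuous modification, and its law on $C[0,T]$ has a density with respect to $\mathbb W$.

\emph{Step 4: equivalence.}
Let $\Omega_+$ be the set where this density is positive. Let $\mathcal H$ consist of the elements $v$ of the Cameron--Martin space such that $y+v\in\Omega_+$ for $\mathbb W$-a.e.\ $y\in\Omega_+$. By quasi-invariance of $\mathbb W$, the set $\mathcal H$ is closed under addition. It is closed in norm, because $v\mapsto\1_{\Omega_+}(\cdot+v)$ is continuous in $\mathbb W$-measure.

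Here $f=g$ and $\X=\Y$, so Lemma~\ref{lem-add}(a) shows that $xg_s\in\mathcal H$ for $\nu$-a.e.\ $(s,x)$. By continuity, $x_0g_s\in\mathcal H$ for every $s$. Taking $s=-t_n$ with $n\ge T$ and adding $m_n$ copies, we find that $\chi_n^\circ\in\mathcal H$. These polynomials are dense, so $\mathcal H$ is the whole Cameron--Martin space. Thus $\Omega_+$ is invariant, up to null sets, under all Cameron--Martin translations. Such a set has measure zero or one \cite[Section 2.5]{Bog}. Hence $\mathbb W(\Omega_+)=1$.
\end{proof}

\section{Criteria which do not depend on the filtration}\label{s-crit}

\begin{theorem}[Tails of the noise]\label{thm-noise}
If \eqref{HT} holds, then for every kernel, $\X$ is a semimartingale if and only if it is an $\Fi^L$-semimartingale. If $L$ is symmetric and \eqref{HT} fails, then for some smooth kernel $\X$ is a semimartingale but not an $\Fi^L$-semimartingale.
\end{theorem}

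\begin{proof}
Assume \eqref{HT}, let $\X$ be a semimartingale, and fix $\varepsilon>0$. Since $\bar\rho>0$ everywhere, there is $C_\varepsilon$ such that $U(r)\le C_\varepsilon r^2\bar\rho(r)$ for all $r\ge\varepsilon$. Hence, for $z\ne0$,
\[
\psi(z)\le\tfrac12z^2U(1/|z|)+2\bar\rho(1/|z|)\le\tfrac12z^2U(\varepsilon)+(C_\varepsilon+2)\bar\rho(1/|z|).
\]
By \eqref{bounds} and \eqref{sigma} with $J_h=\emptyset$, we get $\sigma^2\le U(\varepsilon)\sup_h\int u_h^2$. Letting $\varepsilon\to0$ gives $\sigma=0$, and Theorem~\ref{thm-main} applies.

For the second assertion, take the process of Theorem~\ref{thm-ex}. It is a semimartingale by (F1), and it has $\sigma=1$.
\end{proof}

To measure the memory of a function $\varphi$ on $[1,\infty)$, put
\[
\mathcal E_n(\varphi)=\inf_J\int_{[1,\infty)\setminus J}\varphi(t)^2\,dt,
\]
where $J$ ranges over the unions of $n$ intervals of length one. Consider the condition
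\begin{equation}\label{SM}
f=f_1+f_2\ \text{ on }[1,\infty),\qquad\liminf_{n\to\infty}n\,\mathcal E_n(f_1)=0,\qquad\int_1^\infty\dot f_2(t)^2\,dt<\infty,
\end{equation}
with $f_2$ absolutely continuous. It holds with $f_2=0$ if $f(t)=o(1/t)$. It also holds if $\sum_j\|f\|_{L^2[j,j+1]}<\infty$, because the decreasing rearrangement of a summable sequence is $o(1/n)$. The term $f_2$ accommodates the fractional kernels of \cite{BLS}.

\begin{theorem}[Memory of the kernel]\label{thm-memory}
If $L$ is square integrable and \eqref{SM} holds, then $\X$ is a semimartingale if and only if it is an $\Fi^L$-semimartingale. If $L$ is centered with moments of all orders and $\gamma<1$, then this equivalence fails for some smooth kernel $f(t)=O(t^{-\gamma})$.
\end{theorem}

\begin{proof}
Let $\X$ be a semimartingale and assume \eqref{SM}. Along a sequence $n\to\infty$ there are positive numbers $\varepsilon_n\to0$ and unions $J$ of $n$ unit intervals with $\int_{[1,\infty)\setminus J}f_1^2\le\varepsilon_n^2/n$. Put $h=\varepsilon_n/n$ and $J_h=J\cup(J-h)\cup[-1,1]$. This is a union of $2n+2=o(1/h)$ unit intervals, and
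\[
\int_{\R\setminus J_h}u_h^2\le\frac{8\varepsilon_n^2}{nh}+2h\int_1^\infty\dot f_2^2\to0 .
\]
Since $\psi(z)\le\frac12z^2\int x^2\rho(dx)$, formula \eqref{sigma} gives $\sigma=0$. The second assertion follows from Theorem~\ref{thm-ex} as before.
\end{proof}

We obtain a form of Knight's theorem in which no filtration is specified.

\begin{corollary}\label{cor}
Let $L$ have infinite variation. Suppose that $\bar\rho$ is regularly varying at infinity with index in $(-2,-1)$, or that $L$ is square integrable and \eqref{SM} holds. Then $\X$ is a semimartingale if and only if $f$ is absolutely continuous on $[0,\infty)$ and
\begin{equation}\label{knight}
\int_0^\infty\int_\R\big(|x\dot f(t)|\wedge|x\dot f(t)|^2\big)\,\rho(dx)\,dt<\infty .
\end{equation}
\end{corollary}

\begin{proof}
For these noises the stated condition characterizes $\Fi^L$-semimartingales, by \cite[Corollary 4.8]{BR}. In the first case \eqref{HT} holds by Karamata's theorem, and Theorem~\ref{thm-noise} applies. In the second case use Theorem~\ref{thm-memory}.
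\end{proof}

\begin{example}
\textbf{(i) Stable.} Let $L$ be symmetric $\alpha$-stable. Then \eqref{HT} holds. For $1<\alpha<2$, $\X$ is a semimartingale if and only if $f$ is absolutely continuous on $[0,\infty)$ with $\dot f\in L^\alpha$. For $\alpha<1$, it is a semimartingale if and only if it has finite variation.

\textbf{(ii) Tempered stable.} Let $L$ be symmetric with $\rho(dx)=|x|^{-1-\alpha}e^{-|x|}\,dx$, where $1<\alpha<2$. Here \eqref{knight} reads $\int_0^\infty(|\dot f|^\alpha\wedge|\dot f|^2)<\infty$; see \cite[Example 4.9]{BR}. This is the criterion when $f(t)=o(1/t)$. For every $\gamma<1$, some smooth $f(t)=O(t^{-\gamma})$ violates it and yet defines a semimartingale.

\textbf{(iii) Poisson.} Let $L$ be a compensated Poisson process and let $f$ be as in Theorem~\ref{thm-ex}. On $\sigma(X_t:t\le T)$ there is an equivalent measure under which $\X$ is a Brownian motion. It is the only equivalent local martingale measure there, since $[X]_t=t$. In the filtration $\Fi^L$, the setting of \cite{BNP}, no such measure exists.
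\end{example}

For stable noise the method also reaches processes without stationary increments.

\begin{proposition}\label{prop-stable}
Let $X_t=\int_{(-\infty,t]\times V}\phi(t,s,v)\,\Lambda(ds,dv)$ be as in \cite[Theorem 3.1]{BR}, where $\Lambda$ is a symmetric $\alpha$-stable random measure, $0<\alpha<2$, which charges no set $\{s\}\times V$. Suppose that each $\phi(\cdot,s,v)$ is continuous on $[s\vee0,\infty)$ and has locally finite $p$-variation there for some $p<2$. If $\X$ is a semimartingale in some filtration, then it is one in the filtration $\Fi^\Lambda$ generated by $\Lambda$.
\end{proposition}

\begin{proof}
Steps 1--3 of the proof of \cite[Theorem 3.1]{BR} use only that $\X$ is c\`adl\`ag with locally square summable jumps. They show that $M_t=\int_{(0,t]\times V}\phi(s,s,v)\,\Lambda(ds,dv)$ exists and is an $\Fi^\Lambda$-semimartingale. Put $\Y=\X-X_0-M$. Adding a point to the Poisson measure of $\Lambda$ adds to $\Y$ a continuous path of zero quadratic variation.

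By the proof of Lemma~\ref{lem-add}(c), the jumps of $\Y$ are deterministic, and by symmetry they vanish. So $M$, which is the limit of the sums of its jumps of modulus above $\varepsilon$, is $\Fi^X$-adapted. By (F1), $\Y$ is a continuous $\Fi^X$-semimartingale. Its bracket is unchanged by adding points and is therefore deterministic. For an independent copy $\Y'$, the sum $\Y+\Y'$ has bracket $2[Y]$ and the law of $2^{1/\alpha}\Y$. Hence $2[Y]=2^{2/\alpha}[Y]$, so $[Y]=0$ and $\Y$ has finite variation.
\end{proof}

\begin{remark}
Three questions are left open. Theorem~\ref{thm-memory} identifies the critical exponent but does not decide the case of kernels which are only $O(1/t)$. When $\sigma>0$, Theorem~\ref{thm-main} gives necessary conditions on $f$ but no criterion. Kernels with jumps away from the origin are not treated.
\end{remark}

\end{document}
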